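\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Cg}{\ensuremath{\mathrm{C}_g}}
\newcommand{\Cb}{\ensuremath{\mathrm{C}_b}}
\newcommand{\Cp}{\ensuremath{\mathrm{C}_p}}
\newcommand{\Cgw}{\ensuremath{\mathrm{C}_g^w}}

\begin{document}

\title{Stable Secretaries: Tight Bounds for Random Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the stable secretaries problem, ranked applicants arrive in random order and are irrevocably assigned to ranked positions. A participant is satisfied if matched and in no blocking pair. With $n$ participants on each side, the optimal expected number of matched pairs with both members satisfied was known to lie between $2/e-o(1)$ and $O(\sqrt n)$. We prove that it converges to a finite constant. Moreover, only $O(K^{-\delta})$ such pairs, in expectation, avoid the top $K$ and bottom $K$ ranks, where $\delta=0.086\ldots$ is the Erd\H{o}s--Tenenbaum--Ford constant, and this exponent is optimal. When only one side is counted, we raise the achievable fraction from $1/5$ to $2/5$ and show that $3/4$ cannot be exceeded. For weighted positions we improve the ratio from $\Omega(1/\log n)$ to a constant.
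\end{abstract}

\maketitle

\section{Introduction}

The secretary problem asks an employer, who meets applicants in random order and can only compare them with one another, to hire the best one on the spot (see \cite{F89} for its history). Babichenko, Emek, Feldman, Patt-Shamir, Peretz, and Smorodinsky \cite{B+} gave the employer many positions of differing appeal, and judged the resulting assignment by the stability notion of Gale and Shapley \cite{GS62}. Their main result has two halves. A constant fraction of the positions, or of the applicants, can be kept out of all blocking pairs. However, only $O(\sqrt n)$ of the $n$ matched pairs can have both members kept out.

This leaves open how costly it really is to serve both sides. The algorithm of \cite{B+} for pairs tries only for the best pair and the worst pair, and obtains $2/e-o(1)$. We show that this is within a constant factor of optimal. We also strengthen the positive half of their result.

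\subsection{The Model.}
We use the model and terminology of \cite{B+}. The positions form a set $G$ of \emph{girls} $g_1\succ g_2\succ\cdots$, and the applicants a set $B$ of \emph{boys} $b_1\succ b_2\succ\cdots$. Put $n=\min\{|G|,|B|\}$. An instance is \emph{balanced} if $|G|=|B|$. The algorithm, which may be randomized, knows the girls and $|B|$. The boys come in uniformly random order. On each arrival the algorithm learns the newcomer's rank among the boys seen so far, and irrevocably gives him a free girl or leaves him unmatched.

Everyone prefers any partner to none. A girl and a boy \emph{block} if each prefers the other to the final outcome. A matched individual who is in no blocking pair is \emph{satisfied}, and a matched pair is satisfied if both members are. Thus:
\begin{itemize}
\item a matched boy is satisfied iff all girls better than his partner have boys better than him;
\item a matched girl is satisfied iff all boys better than her partner have girls better than her;
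\item a matched pair is satisfied iff it is $(g_k,b_k)$ for some $k$, and $b_1,\dots,b_{k-1}$ are matched to $g_1,\dots,g_{k-1}$ in some order.
\end{itemize}
Criteria \Cg, \Cb, and \Cp{} count satisfied girls, boys, and pairs. The \emph{ratio} of an algorithm is its expected count divided by $n$. Under \Cgw{} the girls have known positive weights, and the expected weight of the satisfied girls is divided by the weight of the $n$ heaviest girls.

\subsection{Our Contribution.}
Table~\ref{tab} compares our bounds with those of \cite{B+}. The main result is that no algorithm satisfies more than a constant expected number of pairs, whatever $|G|$ and $|B|$ are (Theorem~\ref{thm:pairs}). It follows from a sharper statement. Let
\[
\delta=1-\frac{1+\ln\ln2}{\ln2}=0.08607\ldots
\]
The expected number of satisfied pairs $(g_k,b_k)$ with $K<k\le|B|-K$ is $O(K^{-\delta})$. An explicit algorithm attains this up to a factor $O(\log^{5/2}K)$ (Theorem~\ref{thm:exponent}). In balanced instances the optimal expected number of satisfied pairs converges (Theorem~\ref{thm:limit}).

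For individuals we double the constant $1/5$, which \cite{B+} obtained for balanced instances, and we lose nothing in unbalanced ones (Theorem~\ref{thm:indiv}). We prove an upper bound of $3/4$ (Theorem~\ref{thm:34}). Finally, apart from a bounded number of exceptions, \emph{each} of $n$ girls can be satisfied with probability $2/5$ (Theorem~\ref{thm:each}). This removes the logarithmic loss for \Cgw.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
criterion & \cite{B+} & this paper\\ \hline
\Cp & $\Omega(1/n)$, $O(1/\sqrt n)$ & $\Theta(1/n)$ [\ref{thm:pairs}]\\ \hline
\Cg, \Cb & $\ge 1/5$ if balanced, $\Omega(1)$ & $\ge 2/5$ [\ref{thm:indiv}], $\le 3/4$ [\ref{thm:34}]\\ \hline
\Cgw & $\Omega(1/\log n)$ & $\Theta(1)$ [\ref{cor:weighted}]\\ \hline
\end{tabular}
\medskip
\caption{Optimal ratios under random arrival. The $o(1)$ terms are omitted from the numerical constants.}\label{tab}
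\end{table}

The order of magnitude of every entry is now known. We do not determine the best constants; in particular, the gap between $2/5$ and $3/4$ remains. Adversarial arrivals are not treated here.

\subsection{Related Work.}
We quote \cite{B+} from its arXiv version, and know of no later improvement of the bounds in Table~\ref{tab}. From it we take the reductions in Lemma~\ref{lem:perfect} and the idea of using early arrivals as a yardstick for later ones.

Vanderbei \cite{V80} studied the problem of accepting exactly the best $k$ applicants. His bound (Lemma~\ref{lem:cut}), applied to each $k$ separately, already limits the expected number of satisfied pairs to $O(\log n)$. To reach a constant we show that the different values of $k$ cannot all be served at once.

Assadi, Balkanski, and Paes Leme \cite{ABP19} minimize the number of inversions in the same comparison-based setting. Jain, King, and Mizgerd \cite{JKM26} ask how many uniform samples are needed to fill an array monotonically. Their lower bound, like ours, tracks a potential summed over blocks of positions, but the potential is different and their player sees numerical values. The constant $\delta$ is known from the multiplication table problem \cite{Ford08} and from invariant sets of random permutations \cite{EFG16}. As in those problems, it appears here because a Poisson variable of mean $\ln K$ has to reach $\log_2K$.

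\section{General Transformations}

This section collects three known tools, with their short proofs.

\begin{lemma}[{\cite[Lemmas 2.1 and 2.6]{B+}}]\label{lem:perfect}
In a balanced instance, any algorithm can be made to output a perfect matching without losing a satisfied boy or a satisfied pair. In a perfect matching, a girl is satisfied iff her partner is satisfied after both rankings are reversed.
\end{lemma}
\begin{proof}
Simulate the algorithm. Whenever it leaves a boy unmatched or names a girl who is taken, give him the worst free girl. Suppose the simulation matches all of $g_1,\dots,g_k$. Only $n-k$ boys are then sent elsewhere, so none of them is diverted to these $k$ girls, who therefore get their simulated partners. This proves the first claim.

In a perfect matching, a girl is satisfied iff no worse girl has a better boy, and a boy is satisfied iff no better girl has a worse boy. Reversal exchanges these conditions.
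\end{proof}

An algorithm can draw $|B|$ independent uniform points from an interval, sort them, and use them as arrival times. The times of $b_1,b_2,\dots$ are then i.i.d. In the analysis we continue them to an infinite i.i.d.\ sequence, by adding fictitious boys below the real ones. The boys who have arrived by a given time cut the others into \emph{gaps}, which may be empty. An arrival splits his gap in two. The next lemma is the familiar link between random binary search trees and the Yule process.

\begin{lemma}\label{lem:gaps}
Let the times be uniform on $[0,P]$ and fix $s>0$. The gaps at time $s$ are i.i.d., and each receives $(s'-s)/s$ boys in expectation during $(s,s']$. On the scale $\ln(\text{time})$, and up to time $P$, each gap waits an independent $\mathrm{Exp}(1)$ time and then splits into two gaps that evolve independently in the same way.
\end{lemma}
\begin{proof}
Put $p=s/P$ and $p'=s'/P$. The gaps have independent sizes, equal to $i$ with probability $p(1-p)^i$, and their boys have independent uniform times in $(s,P]$. This gives the first claim. The first arrival in a gap comes at time $s'$, with $i$ boys of the gap above him and $j$ below, with density
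\[
\frac pP(1-p')^{i+j}=\frac{s}{s'^2}\cdot p'(1-p')^i\cdot p'(1-p')^j .
\]
This factorization gives the second claim.
\end{proof}

\begin{lemma}[Vanderbei \cite{V80}]\label{lem:cut}
Suppose $t$ boys arrive in random order and an online rule marks some of them on arrival, so that every marked boy is better than every unmarked one. The probability that exactly $c$ boys are marked is at most $1/(1+\min\{c,t-c\})$.
\end{lemma}
\begin{proof}
Let $M_j$ be the size of the larger of the two classes after $j$ arrivals. The next boy is forced into that class with probability at least $M_j/(j+1)$. We claim that $\Pr(M_j\ge y)\ge(j+1)/y-1$ for all integers $y\ge(j+1)/2$. This is clear for $j=0$. For $j+1$ it is trivial if $y=(j+2)/2$ or $y>j+1$. Otherwise, by induction,
\begin{align*}
\Pr(M_{j+1}\ge y)&\ge\Big(1-\frac{y-1}{j+1}\Big)\Pr(M_j\ge y)+\frac{y-1}{j+1}\Pr(M_j\ge y-1)\\
&\ge\frac{j+2}{y}-1 .
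\end{align*}
Hence $\Pr(M_{2m}=m)\le1/(m+1)$. Now let $m=\min\{c,t-c\}$. Apply this bound to the best $2m$ boys if $m=c$, and to the worst $2m$ otherwise, regarding the arrival steps of the other boys as part of the rule's randomness.
\end{proof}

\section{Random Arrival Order}

\subsection{Satisfied Individuals}

\begin{theorem}\label{thm:indiv}
For all $|G|$ and $|B|$, each of \Cg{} and \Cb{} admits ratio $2/5-o(1)$ as $n\to\infty$.
\end{theorem}

For \Cb, apply the next lemma to the best $n$ girls and the first $n$ boys to arrive. For \Cg{} in balanced instances, combine it with Lemma~\ref{lem:perfect}. The general case of \Cg{} follows from Theorem~\ref{thm:each}.

\begin{lemma}\label{lem:boys}
For all large $n$, some algorithm satisfies at least $0.401n$ boys in expectation in the balanced instance of size $n$.
\end{lemma}
\begin{proof}
\emph{Cells.} Use arrival times in $[0,6.9]$. The boys $s_1\succ s_2\succ\cdots$ who arrive by time $1$ stay unmatched. Gap $i$ is the gap directly above $s_i$ at that time, and its first arrival is its \emph{leader}. \emph{Cell} $i$ consists of the leader of gap $i$, the boys of gap $i$ below him, and the boys of gap $i+1$ above the leader of that gap. The cells follow one another in the ranking, and a boy's cell is known when he arrives. A non-leader in cell $i$ is \emph{central} if no earlier arrival lies between him and $s_i$.

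A cell owns five consecutive girls $f_0\succ\dots\succ f_4$. The last four initially form its \emph{pool}. Cell $i$ \emph{accepts} boys by the following rules.
\begin{enumerate}
\item The leader takes $f_0$.
\item Until time $4$, central boys are treated as follows. If the first one is above $s_i$, he takes $f_2$, and $f_1$ leaves the pool and is \emph{reserved} for the first boy to arrive between him and the leader of gap $i$. If he is below $s_i$, he takes $f_3$, and $f_4$ is reserved likewise for the first boy between him and the leader of gap $i+1$. While the pool is nonempty, each further central boy takes its best girl if he is above $s_i$, and its worst girl otherwise.
\item At time $4$, if the pool is nonempty, all but one of its girls are \emph{released}. The next central boy takes the remaining one. Rule (1) and any reservation stay in force.
\item At time $6$ all girls still waiting are released, and the cell stops accepting.
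\end{enumerate}
The accepted boys are matched in order of preference.

\emph{One cell.} Let $U(\rho)$ and $U'(\rho)$ count the boys who arrive during $(1,\rho]$ directly above and directly below $s_i$. By Lemma~\ref{lem:gaps} these are independent Poisson processes of rate $1$ in $\ln\rho$. The number of central boys is $Z=(U-1)^++(U'-1)^+$. Put $L=\ln4$, $a_j=L^j/(4\,j!)$, and $z_j=\Pr(Z(4)=j)$. To four decimals,
\begin{align*}
z_0&=(a_0+a_1)^2=0.3559,\qquad z_1=2(a_0+a_1)a_2=0.2866,\\
z_2&=2(a_0+a_1)a_3+a_2^2=0.1902.
\end{align*}
The pool has $4$, $2$, $1$ girls when $Z=0,1,2$. So the expected number of girls released at time $4$ is $3z_0+z_1=1.3543$.

At time $e^y$ we have $\Pr(Z=0)=(1+y)^2e^{-2y}$. Hence a reserved girl is waiting at time $4$ with probability
\[
r=\int_0^L2y(1+y)e^{-2y}e^{-(L-y)}\,dy=\frac32-\frac{L^2+3L+3}{8}=0.3649 .
\]
Let $p_j=\Pr\big((U(4)-1)^+=(U(6)-1)^+=j\big)$. Then $p_0=(1+\ln6)/6$, $p_1=2a_2/3$, and $p_2=2a_3/3$. Counting $f_0$, the reserved girl, and the last pool girl, the expected number released at time $6$ is
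\[
\tfrac16+\tfrac23r+\big(p_0^2+2p_0(p_1+p_2)+p_1^2\big)=0.8700 .
\]
So a cell accepts $5-1.3543-0.8700>2.775$ boys in expectation. Of these, $(\frac14+r+z_0+z_1+z_2)-0.8700<0.58$ come during $(4,6]$.

By Lemma~\ref{lem:gaps} and the symmetry between the two sides of a leader, a cell receives $2$ boys in expectation during $(4,6]$, and $0.9$ afterwards. It therefore rejects more than $1.42>1.3543$ boys during $(4,6]$, and $0.9>0.8700$ after time $6$. In both periods there are enough rejected boys for the released girls.

\emph{Filling the released girls.} Let $q=1000$ and $h=\lfloor0.999n/(6.9(q+1))\rfloor$. Divide the first $(q+1)h$ cells into consecutive segments $0,\dots,q$ of $h$ cells each. The cells of segments $1,\dots,q$ own the best $5qh\le n$ girls, in order. The girls of segment $0$ are imaginary, so the boys it accepts stay unmatched. A boy rejected in segment $j-1$ during $(4,6]$ takes a free girl of segment $j$ released at time $4$, if there is one. After time $6$ he takes one released at time $6$. All remaining boys stay unmatched.

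A cell depends on only two consecutive gaps, so the law of large numbers applies to each segment. With probability $1-o(1)$, the first $(q+1)h+1$ gaps involve only real boys, every released girl of segments $1,\dots,q$ is matched, and these segments accept at least $2.775qh$ boys. Every such boy is then satisfied, since each girl better than his partner has either a better accepted boy or a boy from an earlier segment. Finally, $2.775qh>0.4013n$ for large $n$.
\end{proof}

\begin{theorem}\label{thm:34}
In a balanced instance, every algorithm satisfies at most $3n/4+1/(4n)$ girls in expectation. The same bound holds for boys.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:perfect} it suffices to treat girls. After $t$ arrivals, let $R_t$ count the girls who are satisfied with respect to the boys seen so far, and let $u$ count the unmatched boys. A matched girl who is unsatisfied remains so. Hence $R_{t+1}\le R_t+1$.

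The satisfied girls are in the same order as their partners. They cut the other girls into $R_t+1$ intervals, and their partners cut the $t+1$ gaps into $R_t+1$ corresponding intervals. For $R_t$ to increase, the newcomer must receive a free girl from the interval corresponding to his gap, and must be better than all unmatched boys.

We count the gaps that allow this. At most $n-t+u$ of them are the top gap of their interval, since that is the number of free girls. Each of the others lies directly below the partner of an unsatisfied girl, and there are $t-u-R_t$ such boys. So at most $n-R_t$ of the $t+1$ equally likely gaps allow an increase, and
\[
(t+1)\,\E(n-R_{t+1})\ge t\,\E(n-R_t).
\]
Starting from $t=\lfloor n/2\rfloor$, where $R_t\le t$, we get $n\,\E(n-R_n)\ge\lfloor n^2/4\rfloor$.
\end{proof}

\subsection{Satisfied Matched Pairs}

\begin{theorem}\label{thm:pairs}
There is an absolute constant $C$ such that, for every instance, algorithm, and integer $K\ge1$, the expected number of satisfied pairs $(g_k,b_k)$ with $K<k\le|B|-K$ is at most $CK^{-\delta}$. In particular, at most $C+2$ pairs are satisfied in expectation, and the optimal ratio for \Cp{} is $\Theta(1/n)$.
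\end{theorem}

The lower bound in the last statement is the classical rule, which matches $b_1$ to $g_1$ with probability at least $1/e$. The idea of the upper bound is as follows. Each girl who may still end up in a satisfied pair waits for a boy from one particular gap. The girls waiting on a gap form a block, and an arrival in that gap can only cut the block in two. Singling out one girl among $K$ takes about $\log_2K$ cuts, but her gap receives only about $\ln K$ useful arrivals.

We first relax the problem. Let $N=|B|$, and let $J_t$ be the number of the first $t$ boys who are better than the next one. The variables $J_0,\dots,J_{N-1}$ are independent, and $J_t$ is uniform on $\{0,\dots,t\}$. A \emph{guessing strategy} maintains online integer counters $c_t(1)\le\dots\le c_t(N)$, with $c_0\equiv0$ and
\begin{equation}\label{eq:rule}
c_{t+1}(k)-c_t(k)=
\begin{cases}
1&\text{if }J_t<c_t(k),\\
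0&\text{if }J_t>c_t(k),\\
0\text{ or }1,\text{ as it chooses,}&\text{if }J_t=c_t(k).
\end{cases}
\end{equation}
After seeing $J_t$, it may also name one index $k$ with $c_t(k)=J_t$. It \emph{scores at $k$} if the current boy is $b_k$.

\begin{lemma}\label{lem:relax}
Every algorithm yields a guessing strategy that scores at $k$ whenever $(g_k,b_k)$ is a satisfied pair.
\end{lemma}
\begin{proof}
When $J_t=c_t(k)$, increase $c_t(k)$ iff the newcomer is matched to some $g_j$ with $j<k$. This keeps the counters monotone in $k$. If he is matched to $g_k$ and $c_t(k)=J_t$, name $k$.

Suppose $(g_k,b_k)$ ends up satisfied. We claim that, until $b_k$ arrives, $c_t(k)$ is the number of boys seen who are better than $b_k$. Indeed, by induction, a newcomer other than $b_k$ is better than $b_k$ if $J_t<c_t(k)$, and worse if $J_t>c_t(k)$. If $J_t=c_t(k)$, he is better than $b_k$ iff his girl is better than $g_k$, because the pair is satisfied. Hence $J_t=c_t(k)$ when $b_k$ arrives, and the strategy scores.
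\end{proof}

\begin{lemma}\label{lem:window}
Every guessing strategy has expected score $O(K^{-\delta})$ on the window $W=\{k:K<k\le2K,\ k\le(N+1)/2\}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Use Lemma~\ref{lem:relax}, and sum Lemma~\ref{lem:window} over $K,2K,4K,\dots$. This handles $K<k\le(N+1)/2$. For the other half, reverse the ranking of the boys. This replaces $J_t$ by $t-J_t$, and the counters $t-c_t(N+1-k)$ again obey \eqref{eq:rule}. The resulting guessing strategy scores at $N+1-k$ whenever the original one scores at $k$.
\end{proof}

We now prepare the proof of Lemma~\ref{lem:window}. We may assume that $K$ is large and that $W\ne\emptyset$, so $N>2K$. Given $J_t=c$ and the whole past, the current boy is $b_k$ with probability
\[
V_t(c,k)=\binom{k-1}{c}\binom{N-k}{t-c}\Big/\binom N{t+1}.
\]
Conditioning on whether the following boy is better than him gives, for $t\le N-2$,
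\begin{equation}\label{eq:mart}
(t+2)V_t(c,k)=(c+1)V_{t+1}(c+1,k)+(t+1-c)V_{t+1}(c,k).
\end{equation}
Put $\Delta_t(c,k)=|V_{t+1}(c+1,k)-V_{t+1}(c,k)|$.

The \emph{blocks} at step $t$ are the nonempty intervals $I=\{k\in W:c_t(k)=c\}$. On such a block we abbreviate $V=V_t(c,\cdot)$ and $\Delta=\Delta_t(c,\cdot)$. Write $f(I)=\sum_{k\in I}f(k)$ and $\osc_If=\max_If-\min_If$. With sums over the blocks at step $t$, define
\begin{align*}
A_t&=\E\sum_IV(I),&A'_t&=\E\sum_I\osc_IV,\\
D_t&=\E\sum_I\Delta(I),&D'_t&=\E\sum_I\max_I\Delta .
\end{align*}
The following estimates come from Lemma~\ref{lem:cut} and the smoothness of the hypergeometric distribution. They are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:est}
Let $t_0=\lceil N/K\rceil$. For $t\le t_0$,
\begin{equation}\label{eq:early}
\sum_c\max_{k\in W}V_t(c,k)=O\Big(\frac{t+1}N\Big).
\end{equation}
For $t_0\le t\le N-1$, put $x=tK/N$, $s=1-t/N$, and $u=xs$. Then
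\[
A_t=O(1),\quad A'_t=O\Big(\frac{x}{K\sqrt u}\Big),\quad D_t=O\Big(\frac1{\sqrt u}\Big),\quad D'_t=O\Big(\frac{x^2}{Ku}\Big),
\]
where the last two bounds are for $t\le N-2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Define $\theta$ by $2^\theta=1/\ln2$, and let $\alpha=2^\theta-1$. Then $\theta=0.528\ldots$, $\alpha=0.442\ldots$, and $\theta-\alpha=\delta$. Our potential is
\[
\Phi_t=\sum_I|I|^{-\theta}V(I).
\]
For $f\ge0$ on $I$ and nonempty $I'\subseteq I$, we will use
\begin{equation}\label{eq:interp}
|I'|^{-\theta}f(I')=f(I')^{1-\theta}\Big(\frac{f(I')}{|I'|}\Big)^\theta\le f(I)^{1-\theta}(\max_If)^\theta .
\end{equation}

\emph{One step.} By \eqref{eq:rule}, distinct counters stay distinct, so blocks never merge. Fix a block $I$ with counter $c$, and put $V^0=V_{t+1}(c,\cdot)$ and $V^1=V_{t+1}(c+1,\cdot)$. By \eqref{eq:mart}, $V$ lies between $V^0$ and $V^1$. Hence $V^0,V^1\le V+\Delta$ and $V^0+V^1\ge2V-\Delta$.

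If $J_t\ne c$, the block stays whole. The $t$ such values of $J_t$, taken together, give it the contribution
\begin{align*}
|I|^{-\theta}\big(cV^1+(t-c)V^0\big)(I)&=|I|^{-\theta}\big((t+2)V-V^0-V^1\big)(I)\\
&\le|I|^{-\theta}\big(tV(I)+\Delta(I)\big).
\end{align*}
If $J_t=c$, the block is cut into at most two nonempty parts $I_j$. They contribute at most $\sum_j|I_j|^{-\theta}(V+\Delta)(I_j)$. Write $V=v+(V-v)$ with $v=\min_IV$. By concavity, the constant $v$ contributes
\[
v\sum_j|I_j|^{1-\theta}\le2^\theta v|I|^{1-\theta}\le2^\theta|I|^{-\theta}V(I).
\]
Apply \eqref{eq:interp} to $V-v$ and to $\Delta$, and average over $J_t$. The conditional expectation of the contribution of $I$ to $\Phi_{t+1}$ is at most
\[
\frac{(t+2^\theta)|I|^{-\theta}V(I)+2V(I)^{1-\theta}(\osc_IV)^\theta+3\Delta(I)^{1-\theta}(\max_I\Delta)^\theta}{t+1}.
\]
Sum over the blocks, take expectations, and apply H\"older's inequality:
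\begin{equation}\label{eq:rec}
\E\Phi_{t+1}\le\Big(1+\frac\alpha{t+1}\Big)\E\Phi_t+\frac{2A_t^{1-\theta}(A'_t)^\theta+3D_t^{1-\theta}(D'_t)^\theta}{t+1}.
\end{equation}

\emph{Solving the recursion.} For $t\ge t_0$ we have $x\ge1$, and Lemma~\ref{lem:est} gives
\begin{align*}
A_t^{1-\theta}(A'_t)^\theta&=O\big(K^{-\theta}x^{\theta/2}s^{-\theta/2}\big),\\
D_t^{1-\theta}(D'_t)^\theta&=O\big(K^{-\theta}x^{(3\theta-1)/2}s^{-(1+\theta)/2}\big).
\end{align*}
Both are $O(K^{-\theta}x^{0.3}s^{-0.8})$. By \eqref{eq:early}, $\Phi_{t_0}=O(K^{1-\theta}t_0/N)=O(K^{-\theta})$. Since $0.3<\alpha$, separating $t\le N/2$ from $t>N/2$ shows that
\[
\sum_{t=t_0}^{N-1}\frac{x^{0.3-\alpha}s^{-0.8}}{t}=O(1).
\]
Also $1+\alpha/(t+1)\le((t+1)/t)^\alpha$. Dividing \eqref{eq:rec} by $((t+1)K/N)^\alpha$ and summing therefore yields $\E\Phi_t=O(K^{-\theta}x^\alpha)$ for $t_0\le t\le N-1$.

\emph{The score.} The expected score on $W$ when $J_t$ is revealed is at most $\frac1{t+1}\E\sum_I\max_IV$. By \eqref{eq:early}, the steps $t<t_0$ contribute $O(t_0/N)=O(1/K)$ in total. For the later steps, use
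\[
\max_IV=\min_IV+\osc_IV\le|I|^{-\theta}V(I)+V(I)^{1-\theta}(\osc_IV)^\theta .
\]
By H\"older's inequality, these steps contribute at most
\begin{align*}
\sum_{t=t_0}^{N-1}\frac{\E\Phi_t+A_t^{1-\theta}(A'_t)^\theta}{t+1}
&=O\Big(K^{-\theta}\sum_{t=t_0}^{N-1}\frac{x^\alpha+x^{0.3}s^{-0.8}}t\Big)\\
&=O(K^{\alpha-\theta})=O(K^{-\delta}).\qedhere
\end{align*}
\end{proof}

\subsection{The Exponent and the Limit}

\begin{theorem}\label{thm:exponent}
Let $K$ be large, $|G|\ge2K$, and $|B|\ge3K$. Some algorithm satisfies, in expectation, $\Omega(K^{-\delta}\log^{-5/2}K)$ pairs $(g_k,b_k)$ with $K<k\le2K$.
\end{theorem}
\begin{proof}
\emph{The algorithm.} Let $\ell=\lceil4\ln K\rceil$, and let $H$ be the largest integer with $\ell2^H\le K$. Use arrival times in $[-1/K,1]$. Let $b_a$ be the best boy with a negative time; if there is none, give up. He and all worse boys stay unmatched. The \emph{root} is the gap directly above $b_a$ at time $2^{-H}$, and its boys are \emph{local}. Every other boy better than $b_a$ takes the best free girl.

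Local boys are given distinct \emph{target} girls as follows. A gap of \emph{level} $h$ owns $\ell2^{H-h}-1$ consecutive girls. The root has level $0$, and its girls start at $g_{K+1}$. Consider the first arrival in a gap of level $h$.
\begin{itemize}
\item If his time exceeds $2^{h+1-H}$, he is a \emph{pivot}, and his target is the middle girl. The two new gaps have level $h+1$ and own the corresponding halves.
\item Otherwise, he and all other boys of this gap get arbitrary distinct targets among its girls, as long as these last.
\end{itemize}
A local boy takes his target if he has one and she is free. Otherwise he takes the best free girl.

Represent the times of $b_{a-1},b_{a-2},\dots,b_1$ as the start of an infinite sequence $T_1,T_2,\dots$ of i.i.d.\ uniform variables in $[0,1]$, independent of $a$. Define the root, pivots, and targets from this infinite sequence. Call it \emph{good} if, for all $0\le h\le H$ and $1\le i\le K$, the $\ell2^{H-h}$ consecutive terms starting at $T_i$ include one that is at most $2^{h-H}$. This fails with probability at most $K(H+1)e^{-\ell}=O(K^{-2})$.

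For a good sequence, the root has fewer than $K$ boys. Every gap of level $h$ has at most $\ell2^{H-h}-1$ boys, since they all arrive after time $2^{h-H}$. So every local boy has a target. Moreover, the targets of the local boys better than a pivot are better than his, and those of the worse ones are worse.

\emph{A pivot of the right rank is in a satisfied pair.} Fix a good sequence and a pivot with time $T_i$ and target $g_k$. Suppose that $a=k+i$. Then $a>K$, so the actual run has the same root, pivots, and targets, and this pivot is $b_k$.

By induction on time, the boys $b_1,\dots,b_{k-1}$ receive girls among $g_1,\dots,g_{k-1}$, and all other matched boys receive their targets. Indeed, one of the former gets either a target better than $g_k$ or the best free girl. In the second case she is among the first $k-1$ girls, as fewer than $k-1$ of them are taken. Each of the latter finds his target free, because targets are distinct. Hence $(g_k,b_k)$ is satisfied.

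Since $k+i\le3K\le|B|$, the event $a=k+i$ has probability
\[
\frac1{K+1}\Big(1-\frac1{K+1}\Big)^{k+i-1}\ge\frac{e^{-3}}{K+1}.
\]

\emph{Counting pivots.} Let $j=H-1$, and fix one of the $2^{j-1}$ paths of $j$ nested gaps starting at the root. By Lemma~\ref{lem:gaps}, the splitting times along it are $2^{-H}e^{S_1},\dots,2^{-H}e^{S_j}$, where $S_i$ is a sum of $i$ independent $\mathrm{Exp}(1)$ variables. All $j$ splits produce pivots if $S_i>i\ln2$ for every $i\le j$ and $S_j\le(j+1)\ln2$.

By the cycle lemma, some cyclic shift of the $j$ increments has $S_i\ge iS_j/j$ for all $i$: start after a minimum of $S_i-iS_j/j$. By exchangeability and Stirling's formula, the probability in question is therefore at least
\[
\frac1j\int_{j\ln2}^{(j+1)\ln2}\frac{y^{j-1}e^{-y}}{(j-1)!}\,dy
=\Omega\Big(j^{-3/2}\Big(\frac{e\ln2}2\Big)^j\Big)=\Omega\big(j^{-3/2}2^{-\delta j}\big).
\]
As $2^H=\Theta(K/\log K)$, the expected number of pivots is $\Omega(K^{1-\delta}\log^{-5/2}K)$. There are never more than $K$ pivots, so sequences that are not good contribute $o(1)$ to this. Multiplying by $e^{-3}/(K+1)$ completes the proof.
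\end{proof}

\begin{theorem}\label{thm:limit}
The optimal expected number $v(n)$ of satisfied pairs in the balanced instance of size $n$ converges to a finite limit.
\end{theorem}
\begin{proof}
For $n\ge K$, let $v_K(n)$ be the optimum when only pairs of rank at most $K$ count. It is nonincreasing in $n$, since an algorithm can add a fictitious worst girl and insert a fictitious worst boy at a random step. So $v_K(n)$ has a limit $v_K$. The numbers $v_K$ are nondecreasing in $K$ and bounded by Theorem~\ref{thm:pairs}; let $v_\infty$ be their limit. By Lemma~\ref{lem:perfect}, the optimum for the last $K$ ranks is also $v_K(n)$. Theorem~\ref{thm:pairs} now gives $v(n)\le2v_K(n)+CK^{-\delta}$, so $\limsup v(n)\le2v_\infty$.

Conversely, simulate an optimal algorithm for the first $K$ ranks together with its mirror image for the last $K$. During the first $n-2K$ steps proceed as follows. If the newcomer is in the better half of the boys seen, and the first simulation gives him one of the best $K$ girls, follow it. If he is in the worse half, and the second gives him one of the worst $K$ girls, follow that. Otherwise give him one of the $n-2K$ middle girls. Use the last $2K$ boys to complete a perfect matching.

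With probability $1-O(K^2/n)$, none of the best or worst $K$ boys arrives in the first or last $2K$ steps. In that case every pair that either simulation satisfies within its own $K$ ranks is satisfied. Hence $\liminf v(n)\ge2v_K$ for every $K$.
\end{proof}

\section{Weighted Positions}

\begin{theorem}\label{thm:each}
There is an absolute constant $k_0$ such that, whenever $|G|\le|B|$, some algorithm satisfies each girl $g_k$ with $k\ge k_0$ with probability at least $2/5$.
\end{theorem}

A girl's satisfaction does not depend on unmatched girls. So if $|G|>|B|$, the theorem can be applied to any $n$ of the girls.

\begin{corollary}\label{cor:weighted}
Criterion \Cgw{} admits a positive constant ratio. It admits ratio $2/5-o(1)$ if the largest weight is a vanishing fraction of the weight of the $n$ heaviest girls.
\end{corollary}
\begin{proof}
Keep only the $n$ heaviest girls. The second claim is immediate from Theorem~\ref{thm:each}. For the first, run that algorithm with probability $1/2$. Otherwise pick one of the best $\min\{k_0,n\}$ kept girls at random, and try to give her $b_1$ by the classical rule. Every kept girl is satisfied with probability at least $\min\{1/5,1/(2ek_0)\}$.
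\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:each}]
Let $\varepsilon=10^{-4}$ and $\tau=\varepsilon^4$, and let $d$ be a large integer constant. Put
\[
\mu=d/\tau,\qquad m=\mu-2d,\qquad a=2\varepsilon\mu,\qquad p=m+a\ge(1+\varepsilon)\mu .
\]
By Lemmas \ref{lem:boys} and \ref{lem:perfect}, some algorithm $\mathcal A$ for the balanced instance of size $m$ matches every boy and satisfies at least $0.401m$ girls in expectation.

\emph{The algorithm.} Use arrival times in $[0,1]$, and call the boys who arrive by time $\tau$ the \emph{sample}. \emph{Group} $i$ consists of the other boys who have between $(i-1)d$ and $id-1$ sample boys above them.

Skip a uniformly random number in $\{0,\dots,p-1\}$ of the best girls. Cut the rest into consecutive \emph{zones}, each made of $a$ \emph{spare} girls followed by $m$ \emph{regular} ones. Add fictitious girls at the bottom as needed; a boy sent to one of them stays unmatched. Number the spare girls $1,2,\dots$ from the best.

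The first $m$ arrivals of group $i$ are matched to the regular girls of zone $i$ by a copy of $\mathcal A$. Every other boy gets a \emph{label}, and takes the best free spare girl whose number is at least his label. A later arrival of group $i$ has label $ai/2$. A sample boy who arrives at time $T$ with relative rank $r$ has label $\varepsilon^2r/T$.

\emph{Bad events.} We define these on the infinite sequence of boys. Adding the fictitious boys changes no existing label and can only add labeled boys. The group sizes $X_i$ are i.i.d.\ sums of $d$ geometric variables, with mean $m+d$ and variance at most $d/\tau^2$. For large $d$ we thus have $\Pr(X_i<m)\le\varepsilon$ and $\E(X_i-m)^+\le2d$. Fix a zone $i$. Each of the following events has probability at most $\varepsilon$, provided $i$ is at least a constant $i_0$.
\begin{enumerate}
\item $X_i<m$.
\item \emph{The $(id)$th best sample boy has rank greater than $(i-1)p$.} His rank is a sum of $i$ i.i.d.\ variables of mean $\mu<p$, so the law of large numbers applies.
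\item \emph{One of the best $id$ sample boys has label greater than $ai/2$.} Their times are i.i.d.\ uniform in $[0,\tau]$. Let $Y(T)$ count those who arrive by time $T$, so that their labels have the form $\varepsilon^2Y(T)/T$. The process $Y(T)/T$ is a reverse martingale of mean $i\mu$. Doob's inequality bounds the probability by $\varepsilon^2i\mu/(ai/2)=\varepsilon$.
\item \emph{More than $ai/2$ boys have label at most $ai$.} Groups $1,\dots,2i$ supply at most $4di=2\varepsilon^3ai$ such boys in expectation, and later groups supply none. Arrivals of relative rank $r$ have intensity $\sum_{j\ge0}\Pr(\mathrm{Bin}(j,T)=r-1)=1/T$ at time $T$. So the sample supplies at most $\int_0^\tau(aiT/\varepsilon^2)\,dT/T=\varepsilon^2ai$ in expectation. Markov's inequality gives the bound.
\end{enumerate}

\emph{Conclusion.} Let $k\ge k_0=(i_0+1)p$. Condition on the number of skipped girls, and suppose that $g_k$ is a regular girl of zone $i$. Then $i\ge i_0$ and $(i-1)p<k\le|B|$.

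If no bad event occurs, group $i$ consists of at least $m$ boys, all real. The best $id$ sample boys and the labeled boys of groups $1,\dots,i$ all have labels at most $ai/2$. The spare girls numbered $ai/2,\dots,ai$ can be taken only by boys with label at most $ai$, and there are too few of these to take them all. So each of the boys just listed gets a spare girl of number at most $ai$, who is better than $g_k$. The unlabeled boys of earlier groups get girls of earlier zones. Hence $g_k$ is satisfied whenever she is satisfied within her copy of $\mathcal A$.

Given $X_i\ge m$, the first $m$ arrivals of group $i$ come in uniformly random order. The position of $g_k$ in her zone is uniform among the $p$ possibilities. So she is satisfied with probability at least
\[
0.401\,m/p-4\varepsilon\ge0.401(1-2\varepsilon)-4\varepsilon>2/5 .\qedhere
\]
\end{proof}

\appendix
\section{Deferred Proof}\label{app}

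\begin{proof}[Proof of Lemma~\ref{lem:est}]
Every hypergeometric variable is distributed as a sum of independent Bernoulli variables (see \cite{HP14}). Let $w$ be the mass function of such a sum, with mean $\mu$ and variance $\sigma^2$. It is unimodal, obeys the Chernoff bounds, and satisfies $w(c)\le\mu^c/c!$. Its characteristic function has modulus at most $\exp(-\sigma^2(1-\cos\xi))$ at $\xi$. Fourier inversion and unimodality give
\begin{equation}\label{eq:smooth}
\begin{split}
\max_c|w(c+1)-w(c)|&=O\big((1+\sigma^2)^{-1}\big),\\
\sum_c|w(c+1)-w(c)|\le2\max_cw(c)&=O\big((1+\sigma^2)^{-1/2}\big).
\end{split}
\end{equation}

Let $w_{t,k}$ be the law of the number of special items in $t$ draws without replacement from $N-1$ items, of which $k-1$ are special. Then
\begin{equation}\label{eq:Vw}
V_t(c,k)=\frac{t+1}N\,w_{t,k}(c).
\end{equation}
For $t\le t_0$ and $k\in W$, the mean is at most $2Kt_0/N\le3$. Summing $3^c/c!$ over $c$ proves \eqref{eq:early}.

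Now let $t\ge t_0$, so that $t\ge3$ and $1\le x<t/2$. Let $w'$ be the analogous law for $t-1$ draws from $N-2$ items, of which $k-1$ are special. Making one more item special, and conditioning on whether it is drawn, gives
\begin{equation}\label{eq:kdiff}
w_{t,k+1}(c)-w_{t,k}(c)=\frac t{N-1}\big(w'(c-1)-w'(c)\big).
\end{equation}

Fix $k\in W$, and let $w$ be any of $w_{t,k}$, $w'$, and (if $t\le N-2$) $w_{t+1,k}$. Its mean satisfies
\[
2x/3\le\mu\le\min\{3x,\,2t/3\}.
\]
For $j$ draws from $M$ items, the variance is $\mu(1-\frac{k-1}M)\frac{M-j}{M-1}$, and here $M-j\ge N-t-2$. So $\sigma^2=\Omega(u)$ if $N-t\ge3$. Otherwise $u\le2K/N<1$. In all cases $1+\sigma^2=\Omega(u)$.

Mark each boy whose arrival increases the counter of $k$. By \eqref{eq:rule}, the marked boys are always the best ones seen so far. Lemma~\ref{lem:cut} therefore shows that $q(c)=\Pr(c_t(k)=c)$ is at most $2/x$ for $x/2\le c\le3t/4$. By the Chernoff bounds, the sum of $w(c-1)+w(c)+w(c+1)$ over all other $c$ is $O(e^{-\Omega(x)})$, which is $O(1/(x\sqrt u))$ as $u\le x$. With \eqref{eq:smooth}, this gives
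\[
\sum_cq(c)w(c)=O\Big(\frac1x\Big),\qquad
\sum_cq(c)\,|w(c\pm1)-w(c)|=O\Big(\frac1{x\sqrt u}\Big).
\]

Sum these bounds over the at most $K$ indices in $W$, and use \eqref{eq:Vw} and $(t+2)/N=O(x/K)$. The first bound gives $A_t=O(1)$. The second, for $w=w_{t+1,k}$, gives $D_t=O(1/\sqrt u)$. Next, $\osc_IV$ is at most the sum of $|V_t(c,k+1)-V_t(c,k)|$ over $k,k+1\in I$. So the second bound for $w=w'$, together with \eqref{eq:kdiff}, gives
\[
A'_t=O\Big(K\cdot\frac{x^2}{K^2}\cdot\frac1{x\sqrt u}\Big)=O\Big(\frac x{K\sqrt u}\Big).
\]

Finally, different blocks have different counters, so $D'_t\le\sum_c\max_{k\in W}\Delta_t(c,k)$. By \eqref{eq:smooth} and \eqref{eq:Vw}, each term with $c\le17x$ is $O(x/(Ku))$. For $c>17x$ we have $w_{t+1,k}(c)\le(3ex/c)^c\le2^{-c}$, so these terms sum to $O(x/K)$. Since $u\le x$, the total is $O(x^2/(Ku))$.
\end{proof}

\end{document}
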